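\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }{\hfill\rule{6pt}{6pt}\par\vspace{0.5em}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\go}{\rightsquigarrow}
\newcommand{\rgo}{\rightsquigarrow_{\mathrm{r}}}

\begin{document}
\title{Embedding zero-dimensional systems of finite entropy in cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Subshifts, odometers and Bratteli-Vershik systems of bounded width are known to occur as subsystems of one-dimensional cellular automata. We determine all the systems which occur: a continuous map of a zero-dimensional compact metric space is conjugate to such a subsystem if and only if it has finite topological entropy. For each $h\geq 0$, a single one-sided cellular automaton contains every such system of entropy at most $h$. Its entropy can be taken arbitrarily close to $h$, but not equal to $h$. The invertible systems of entropy at most $h$ are also all contained in a single reversible cellular automaton.
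\end{abstract}

\section{Introduction}

A one-dimensional cellular automaton (CA) acts on a zero-dimensional space and has finite entropy, and its subsystems inherit both properties. Several families of systems are known to arise as such subsystems. Every subshift lies in the shift map, which is a CA. Coven, Pivato and Yassawi \cite{cpy} found odometers in left-permutative CA, and Coven and Yassawi \cite{cy} embedded every odometer in a CA. Pivato and Yassawi \cite{py} embedded the Bratteli-Vershik (`adic') system of any properly ordered Bratteli diagram which is focused and has bounded width. Downarowicz and Maass \cite{dm} proved that an adic system with boundedly many vertices at each level is conjugate to an odometer or a subshift, so by \cite{cy} all of these embed as well. We know of no earlier general embedding theorem which goes beyond these families and their finite products. Our main result removes all structural hypotheses.

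\begin{theorem}\label{mainthm}
Let $T$ be a continuous map of a zero-dimensional compact metric space $X$. Some one-dimensional CA embeds $(X,T)$ if and only if $T$ has finite topological entropy. In particular, an adic system can be embedded in a CA if and only if it has finite entropy.
\end{theorem}

The map $T$ need not be injective, surjective, minimal or expansive, and its periodic points are unrestricted. Moreover, the CA need only depend on a bound for the entropy.

\begin{theorem}\label{universal}
Let $0\le h<\alpha<\infty$.
\begin{enumerate}
\item There is a one-sided CA of entropy less than $\alpha$ which embeds every zero-dimensional system of entropy at most $h$.
\item There is a reversible CA which embeds every invertible zero-dimensional system of entropy at most $h$.
\item There is an adic system of entropy $h$ which cannot be embedded in any CA of entropy at most $h$.
\end{enumerate}
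\end{theorem}

Thus the entropy of $T$ is the infimum of the entropies of the CA which embed it, and this infimum need not be attained. Part 1 is an analogue of Krieger's embedding theorem \cite{k}, in which the target is a CA rather than a shift of finite type; expansiveness and the condition on periodic points then disappear.

Terms are defined in Section \ref{prelim}. The three parts of Theorem \ref{universal} are proved in Sections \ref{onesided}, \ref{reversible} and \ref{examples} respectively. Theorem \ref{mainthm} follows from part 1 and the bound (\ref{finite}). In our embeddings, a coded description of the orbit streams in from the right, and successive stretches of cells rewrite it, in real time, into coarser descriptions.

We use several known devices. The towers of Section \ref{prelim} come from Krieger's marker method \cite{k}; see \cite[\S5]{dk} for its variants near periodic points. Storing a local rule in each cell amounts to using a non-uniform CA \cite{dfp}. Recognising a word with two streams of different speeds is the principle of systolic pattern matching \cite{fk}. Section \ref{reversible} uses the compute-and-uncompute method of Bennett \cite{ben} and the register commutators of Ben-Or and Cleve \cite{bc}; Salo \cite{salo} has used similar commutators, together with partial shifts, in groups of reversible CA.

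\section{Preliminaries}\label{prelim}
\subsection{Notation}

A {\em (zero-dimensional) system} is a pair $(X,T)$, where $X$ is a nonempty zero-dimensional compact metric space and $T:X\to X$ is continuous. It is {\em invertible} if $T$ is a homeomorphism. A {\em CA} is a continuous map $\Phi:\A^\Z\to\A^\Z$ commuting with the shift $\sigma$, where $\A$ is finite. We call $\Phi$ {\em one-sided} if $[\Phi a]_i$ depends only on $a_i$ and $a_{i+1}$, and {\em reversible} if it is bijective. It {\em embeds} $(X,T)$ if there is a continuous injection $\iota:X\to\A^\Z$ with $\iota\circ T=\Phi\circ\iota$. The adic systems on Cantor spaces given by properly ordered Bratteli diagrams are, up to conjugacy, exactly the minimal homeomorphisms of the Cantor set \cite{hps}.

A {\em signal} is a continuous map from $X$ to a finite set. A tuple of signals is again a signal. We write $Uf=f\circ T$, and call the signals $U^tf$ the {\em shifts} of $f$; negative $t$ is allowed if $T$ is invertible. We write $f\prec g$ if $f=\psi\circ g$ for some map $\psi$.

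Along the orbit of $x$, the signal $f$ {\em reads} $f(T^tx)$ at time $t$. Let $p_k(f)$ be the number of words which $f$ reads on the times $[0,k)$, as $x$ varies; these are the {\em $k$-words} of $f$. Clearly
\[p_k(f,g)\le p_k(f)\,p_k(g),\qquad p_k(f)\le p_{k+l}(f)\le p_k(f)\,p_l(f),\]
and $f\prec g$ implies $p_k(f)\le p_k(g)$. If $T$ is onto then $p_k(Uf)=p_k(f)$. The topological entropy of $T$ is
\[h(T)=\sup_f\lim_{k\to\infty}\tfrac1k\log p_k(f).\]
For a CA it suffices to consider the {\em window signals} $a\mapsto a_{[-n,n]}$. If $\Phi$ has radius $r\le n$, then a $k$-word of such a signal is determined by its first letter and by the $r$ outermost cells on each side at all $k$ times. This gives the well-known bound
\begin{equation}\label{finite}
h(\Phi)\le 2r\log|\A|.
\end{equation}

We shall use the theorem of Fine and Wilf \cite{fw}: a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. In particular, two sequences with periods $p$ and $q$ which agree in $p+q$ consecutive places are equal.

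\subsection{Towers}\label{towers}

Let $(X,T)$ be invertible. A {\em Kakutani-Rokhlin partition} is a finite partition of $X$ into nonempty clopen {\em levels} $T^jB_\tau$, where $\tau$ ranges over a set of {\em types} and $0\le j<\ell_\tau$. The union of the levels of type $\tau$ is a {\em tower} of height $\ell_\tau$. The partition cuts the orbit of each $x$ into {\em blocks}: a block of type $\tau$ is an interval of times $[t,t+\ell_\tau)$ with $T^tx\in B_\tau$.

\begin{lemma}\label{towerlemma}
Let $(X,T)$ be invertible with $h(T)<\beta$, let $f$ be a signal, and let $M\ge1$. There is a Kakutani-Rokhlin partition, whose types are divided into {\em long} and {\em short} ones, such that:
\begin{itemize}
\item[(a)] $f$ is constant on each level;
\item[(b)] long types have height at least $M$, and for each $\ell$ at most $e^{\beta\ell}$ of them have height $\ell$;
\item[(c)] adjacent short blocks have the same type;
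\item[(d)] the type of a long block determines, for each of the two adjacent blocks, whether that block is short, and if so its type.
\end{itemize}
\end{lemma}

\begin{pf}
Choose $L\ge M$ such that $L^2p_\ell(f)\le e^{\beta\ell}$ for all $\ell\ge L$. Consider the periodic bi-infinite sequences of values of $f$ with least period less than $L$, and select one from each $\sigma$-orbit. For a selected sequence $z$, let $\ell_z$ be its least period, and put
\[C_z=\{x: f(T^tx)=z_t\mbox{ for }|t|\le2L\},\qquad C=\textstyle\bigcup_zC_z.\]
Suppose that $x\in C_z$ and $T^ix\in C_{z'}$, with $0\le i<L$. Then $\sigma^iz$ and $z'$ agree in more than $2L$ consecutive places, so they are equal. Hence $z=z'$ and $\ell_z$ divides $i$. If $i>0$ then also $T^{\ell_z}x\in C_z$, since $f$ reads $z$ throughout $[-2L,2L+i]$.

Let $D=X\setminus\bigcup_{|i|<L}T^iC$. For $x\in D$, the word read by $f$ on $[-3L,3L]$ has no period less than $L$, for otherwise $T^ix\in C$ for some $0\le i<L$. Partition $D$ into clopen sets $D_1,\dots,D_n$ according to this word. Then $D_j\cap T^iD_j=\emptyset$ for $0<i<L$. Define
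\[F_0=C,\qquad F_j=F_{j-1}\cup\Big(D_j\setminus\bigcup_{|i|<L}T^iF_{j-1}\Big),\qquad F=F_n.\]
The set $F$ is clopen, and $\bigcup_{|i|<L}T^iF=X$. Two visits to $F$ at a distance less than $L$ are both visits to $C$.

The visits to $F$ cut each orbit into blocks of length less than $2L$. Call a block short if its length is less than $L$, and long otherwise. By the first paragraph, a short block and the block after it begin in the same set $C_z$, and the short block has length $\ell_z$. We give it the type $z$; then (c) holds. The type of a long block consists of its length $\ell$, the word read by $f$ on it, and the information required in (d). Each $B_\tau$ is clopen, and (a) holds.

If a short block of type $z$ precedes a long block, then the word on the long block begins with $z_0\ldots z_{\ell_z-1}$. If it follows, then that word ends with $z_0\ldots z_{\ell_z-1}$. So, given the word, $z$ is determined by $\ell_z$, and there are at most $L$ possibilities on each side. Thus at most $L^2p_\ell(f)$ long types have height $\ell$, which gives (b).
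\end{pf}

Let $\chi_\tau$ be the indicator function of $B_\tau$, so that $U^{-j}\chi_\tau$ is that of $T^jB_\tau$. Let $b_\tau$ be the indicator function of the tower of type $\tau$, and let $m=\sum_\tau\chi_\tau$.

A subshift $Z$ of entropy $\beta$ has at least $e^{\beta\ell}$ words of each length $\ell$. By (b), we can assign to the long types $\tau$ distinct words $c_\tau=c_\tau(0)\ldots c_\tau(\ell_\tau-1)$ of $Z$. Let $d$ be the signal which reads $c_\tau$ on each block of long type $\tau$, and reads a new blank symbol on short blocks. For a long type $\tau$ of height $\ell$,
\begin{equation}\label{long}
\chi_\tau(x)=1\iff m\mbox{ reads }10^{\ell-1}1\mbox{ on }[0,\ell]\mbox{ and }d\mbox{ reads }c_\tau\mbox{ on }[0,\ell).
\end{equation}

The type of a short block need not be visible in $(d,m)$, but the two ends of a run of short blocks are. For a short type $z$, let $P_z$ and $S_z$ be the sets of long types whose blocks immediately precede, respectively succeed, blocks of type $z$. By (c) and (d),
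\begin{equation}\label{short}
b_z-U^{-1}b_z\;=\;\chi_z-U^{-\ell_z}\chi_z\;=\;\sum_{\tau\in P_z}U^{-\ell_\tau}\chi_\tau-\sum_{\tau\in S_z}\chi_\tau .
\end{equation}
Indeed, each expression is $1$ at the first time of a maximal run of blocks of type $z$, is $-1$ at the first time after such a run, and is $0$ otherwise.

\section{Chains of signals and their associated cellular automata}\label{onesided}

A {\em chain} is a finite or infinite sequence of signals $s_0,s_1,\ldots$ such that
\[Us_i\prec(s_i,s_{i+1})\]
whenever $s_{i+1}$ is defined. The signal $s_i$ will give the $i$th column of a spacetime diagram.

\begin{lemma}\label{calemma}
For any positive integers $M$ and $Q$, there is a one-sided CA $\Phi$ with $h(\Phi)\le\frac1M\log Q$ and the following property. If a system has an infinite chain $s_0,s_1,\ldots$ which separates points, and $p_M(s_i)\le Q$ for all $i$, then $\Phi$ embeds that system.
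\end{lemma}

\begin{pf}
Let $I=\{1,\dots,Q\}$. The alphabet consists of a symbol $\dagger$ and all triples $(W,\phi,w)$, where $W\subseteq I^M$ has at most $Q$ elements, $\phi:I^2\to I$, and $w=w_1\ldots w_M\in W$. A cell in state $(W,\phi,w)$, whose right neighbour is in state $(W',\phi',w')$, passes to the state
\[\big(W,\ \phi,\ w_2\ldots w_M\,\phi(w_M,w'_M)\big),\]
provided that the new word lies in $W$. In all other cases the new state is $\dagger$.

The history of one cell over $k$ steps is determined by $(W,\phi)$, by the number of steps before it becomes $\dagger$, and by a word of length less than $k+M$ all of whose subwords of length $M$ lie in $W$. So there are $O(k\,Q^{k/M})$ such histories. A $k$-word of the window signal $a\mapsto a_{[-n,n]}$ is determined by its first letter and the history of cell $n$. Hence $h(\Phi)\le\frac1M\log Q$.

Given the chain, relabel the values of each $s_i$ by elements of $I$. Let $W_i$ be the set of $M$-words of $s_i$, and choose $\phi_i$ with $Us_i=\phi_i(s_i,s_{i+1})$. Put $\iota(x)_i=\dagger$ for $i<0$, and
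\[\iota(x)_i=\big(W_i,\ \phi_i,\ s_i(x)s_i(Tx)\ldots s_i(T^{M-1}x)\big)\quad\mbox{for }i\ge0.\]
Then $\iota$ is continuous and injective, and $\iota\circ T=\Phi\circ\iota$.
\end{pf}

\subsection{Thin and light signals}

Fix $0\le h<\alpha$. Choose a subshift $Z$ whose entropy $\beta$ lies in $(h,\alpha)$, and choose $\gamma\in(\beta,\alpha)$. There is a constant $C_0$ such that $Z$ has at most $C_0e^{\gamma k}$ words of each length $k\ge 0$. Fix an integer $M\ge\max(4,C_0,e^\gamma)$ so large that
\[Q:=\lfloor M^{123}e^{\gamma M}\rfloor<e^{\alpha M}.\]
These choices depend only on $h$ and $\alpha$. Until the end of Section \ref{rewriting}, $(X,T)$ is invertible and $h(T)\le h$.

A signal $s$ is {\em $c$-light} if $p_k(s)\le M^ce^{\gamma k}$ for all $k\le M$. A $\{0,1\}$-valued signal is {\em thin} if, within any $M$ consecutive times of any orbit, the times at which it reads $1$ form an arithmetic progression. (Sets with at most two elements count as progressions.) A thin signal has at most $M^3$ words of length $M$. Therefore adjoining a thin signal to a $c$-light signal gives a $(c+3)$-light signal. Both properties are preserved by shifts.

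\begin{lemma}\label{thinlemma}
Let $f$ be a signal and $w$ a word of length $2M$. The indicator function of the set of points for which $f$ reads $w$ on $[0,2M)$ is thin.
\end{lemma}

\begin{pf}
Let $p$ be the least period of $w$, and suppose that $w$ occurs at times $t<t'<t+M$. Then $t'-t$ is a period of $w$, so by the theorem of Fine and Wilf it is a multiple of $p$. The word on $[t,t'+2M)$ then has period $p$, so $w$ occurs at all of $t,t+p,\dots,t'$.
\end{pf}

Now let $f$ be an $11$-light signal. Apply Lemma \ref{towerlemma} to $f$, $\beta$ and $M$, and define $\chi_\tau,b_\tau,m,d$ as in Section \ref{towers}. Relabel the values of $f$ so that none of them is a letter of $Z$ or the blank. Let $E$ be a union of levels which contains, with each level, all lower levels of the same tower. Define
\[u_E=d\ \mbox{ on }E,\qquad u_E=f\ \mbox{ on }X\setminus E.\]
These signals interpolate between $u_\emptyset=f$ and $u_X=d$.

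\begin{lemma}\label{lightlemma}
\begin{itemize}
\item[(a)] The signals $m$, $\chi_\tau$ for any type $\tau$, and $b_z$ for any short type $z$, are thin. So is every $\{0,1\}$-valued signal which reads $1$ only at first times of long blocks and at first times after long blocks.
\item[(b)] The signal $d$ is $5$-light, and each $u_E$ is $52$-light.
\end{itemize}
\end{lemma}

\begin{pf}
Long blocks have length at least $M$. So an interval of $k\le M$ times splits into three consecutive parts, any of which may be empty: part of a long block which began earlier; a part covered by short blocks, all of one type $z$; and the beginning of a long block. The blocks which start in the interval do so at times spaced $\ell_z$ apart. At most one long block starts in the interval, and at most one first time after a long block lies in it. This proves (a).

On the three parts, $d$ reads a word of $Z$, blanks, and a word of $Z$. Hence $p_k(d)\le(M+1)^2C_0^2e^{\gamma k}\le M^5e^{\gamma k}$.

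On each of the first and third parts, $u_E$ reads a word of $d$ followed by a word of $f$. On the middle part, $u_E$ is determined by the word of $f$ and the pattern of visits to $E$. That pattern is a subword of a periodic sequence $(1^a0^b)^\infty$. Given its length, it is therefore determined by its first letter and the lengths of its first three constant runs. In all, we must specify four dividing points, this pattern, and two words of $d$ and three words of $f$ whose total length is $k$. Thus
\[p_k(u_E)\le(M+1)^4\cdot2(M+1)^3\cdot M^{2\cdot5+3\cdot11}e^{\gamma k}\le M^{52}e^{\gamma k},\]
since $2(M+1)^7\le M^9$ for $M\ge4$.
\end{pf}

\subsection{Rewriting a signal}\label{rewriting}

Write $s\go s'$ if there is a finite chain from $s$ to some shift of $s'$, all of whose terms have at most $Q$ words of length $M$. Applying $U^t$ to every term of a chain gives a chain. So $\go$ is transitive, and it is unaffected by shifting either side. Let $\oplus$ denote addition modulo $2$.

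\begin{lemma}\label{moves}
The following hold whenever both sides are $61$-light.
\begin{itemize}
\item[(i)] If $s\prec s'$, then $s\go s'$.
\item[(ii)] $(a,b)\go(a,Ub)$ and $(a,b)\go(a,U^{-1}b)$.
\item[(iii)] If $b$ is $\{0,1\}$-valued, then $(a,b)\go(a,\,b\oplus U^{-1}b)$.
\end{itemize}
\end{lemma}

\begin{pf}
For (i), use the chain $s,\,Us'$. For (iii), use the chain $(a,b)$, $(Ua,\,Ub\oplus b)$. For the first statement of (ii), use
\begin{equation}\label{slow}
(a,b),\quad(Ua,Ub,U^2b),\quad(U^2a,U^3b).
\end{equation}
The middle term has at most $p_{M+1}(a,b)\le p_M(a,b)\,p_1(a,b)\le M^{123}e^{\gamma M}$ words of length $M$. Exchanging the roles of $a$ and $b$ gives $(a,b)\go(Ua,b)$, and $(Ua,b)$ is a shift of $(a,U^{-1}b)$.
\end{pf}

The next result is the main step. It shows that a chain can absorb one more thin signal and then return to its original bound on complexity.

\begin{proposition}\label{rewrite}
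For every $11$-light signal $f$, there is an $8$-light signal $g$ with $f\go g$.
\end{proposition}

\begin{pf}
With the notation above, $g=(d,m)$ is $8$-light. Put $v_E=(u_E,m)$, so that $f\go v_\emptyset$ by (i), and $v_X=g$. We pass from $v_\emptyset$ to $v_X$ by adding the towers to $E$ one at a time, the long ones first.

Every tuple below consists of a shift of some $u_E$ and at most three thin signals. It is therefore $61$-light, and Lemma \ref{moves} applies. In particular, by (ii) we may shift the components of a tuple independently.

\smallskip\noindent{\em Step 1. Let $E$ be a union of towers, and let $E'$ be obtained by adding one more tower, of type $\tau$. Then $v_E\go(v_{E'},\chi_\tau)$.}

Let $E_j$ be the union of $E$ and the lowest $j$ levels of the new tower. The signals $u_{E_j}$ and $u_{E_{j+1}}$ differ only on $T^jB_\tau$, where $u_{E_j}=f$ is constant. Hence $u_{E_j}\prec(u_{E_{j+1}},U^{-j}\chi_\tau)$, and
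\[(v_{E_j},\chi_\tau)\go(v_{E_j},U^{-j}\chi_\tau)\go(v_{E_{j+1}},U^{-j}\chi_\tau)\go(v_{E_{j+1}},\chi_\tau).\]
Since $v_E\go(v_E,\chi_\tau)$ by (i), the claim follows. It remains to get rid of $\chi_\tau$.

\smallskip\noindent{\em Step 2. Let $E$ be a union of towers which includes that of the long type $\tau$, and put $v=v_E$. Then $(v,e,\chi_\tau)\go(v,e)$ for any thin signal $e$.}

Let $\ell=\ell_\tau$. Consider the following $\ell+1$ tests, one at each of the times $0,\dots,\ell$: that $v$ reads $(c_\tau(0),1)$ at time $0$; that $v$ reads $(c_\tau(t),0)$ at time $t$, for $0<t<\ell$; and that $m$ reads $1$ at time $\ell$. Let $\pi_k$ be the indicator function of the set of points passing the tests at times $0,\dots,k$. By (\ref{long}), $\pi_\ell=\chi_\tau$. The test at time $0$ is passed only when a long block starts, so each $\pi_k$ is thin. For $k\geq1$ we have $\pi_k\prec(U^kv,\pi_{k-1})$, and so
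\[(v,e,\pi_k)\go(U^kv,e,\pi_k)\go(U^kv,e,\pi_{k-1})\go(v,e,\pi_{k-1}).\]
Finally $\pi_0\prec v$, so $(v,e,\pi_0)\go(v,e)$.

\smallskip\noindent{\em Step 3. Let $E$ be a union of towers which includes all the long ones, and put $v=v_E$. Then $(v,\chi_z)\go v$ for any short type $z$.}

Since $\chi_z=m\,b_z$, parts (i) and (iii) give
\[(v,\chi_z)\go(v,b_z)\go(v,\,b_z\oplus U^{-1}b_z).\]
By (\ref{short}), $b_z\oplus U^{-1}b_z=\eta_1\oplus\dots\oplus\eta_n$, where each $\eta_k$ is $\chi_\tau$ or $U^{-\ell_\tau}\chi_\tau$ for some long type $\tau$. The partial sums $e_k=\eta_1\oplus\dots\oplus\eta_k$ are thin by Lemma \ref{lightlemma}(a). By (i), (ii) and Step 2,
\[(v,e_k)\go(v,e_{k-1},\eta_k)\go(v,e_{k-1},\chi_\tau)\go(v,e_{k-1}).\]
We arrive at $(v,0)$, and $(v,0)\go v$.

\smallskip
Steps 1 and 2, with $e=0$, add the long towers to $E$. Steps 1 and 3 then add the short ones.
\end{pf}

\subsection{The embedding}

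\begin{pf}[Proof of Theorem \ref{universal}, part 1]
The CA given by Lemma \ref{calemma}, for our $M$ and $Q$, has entropy less than $\alpha$. Let $(X,T)$ be any system with $h(T)\le h$. We construct the chain which that lemma requires.

We may assume that $T$ is onto. Otherwise replace $X$ by the one-point compactification of $X\times\{0,1,2,\ldots\}$, with the map which fixes $\infty$, sends $(x,0)$ to $(Tx,0)$, and sends $(x,n)$ to $(x,n-1)$ for $n\ge1$. This system is onto and contains $(X,T)$. It has the same entropy, since its nonwandering set lies in $(X\times\{0\})\cup\{\infty\}$.

Let $\hat X=\{(x_0,x_{-1},\ldots):Tx_{-i-1}=x_{-i}\}$ be the natural extension. It is an invertible system with the same entropy, and $\hat x\mapsto x_0$ maps it onto $X$. We regard signals on $X$ as signals on $\hat X$; this changes neither $\prec$ nor $p_k$. Any signal $s$ on $\hat X$ depends on finitely many coordinates, so $U^Ds$ is a signal on $X$ for all large $D$.

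By Lemma \ref{thinlemma}, there is a sequence $\xi_1,\xi_2,\ldots$ of thin signals on $X$ which separates the points of $X$. Begin the chain with a constant signal. Suppose that, before stage $n$, we have a finite chain of signals on $X$ whose last term $g$ is $8$-light. The signal $f=(Ug,\xi_n)$ is $11$-light. Proposition \ref{rewrite} gives a chain $f=s_0,s_1,\dots,s_k$ on $\hat X$, with $s_k$ $8$-light and $p_M(s_i)\le Q$ for all $i$. Choose $D$ so that every $U^Ds_i$ is a signal on $X$, and append the terms
\[f,\ Uf,\ \dots,\ U^Df=U^Ds_0,\ U^Ds_1,\ \dots,\ U^Ds_k.\]
The result is again a chain on $X$ whose last term is $8$-light.

Continuing, we obtain an infinite chain on $X$ whose terms all satisfy $p_M\le Q$. It separates points, because each $\xi_n$ is a component of one of its terms.
\end{pf}

\section{Reversible cellular automata}\label{reversible}

In this section $(X,T)$ is invertible and $h(T)\le h$. Fix an integer $K$ with $\log K>h$. Let $q=4(K+1)$, and let $R$ be the ring $\Z/q\Z$. A signal $y$ is a {\em local function} of $g$ if $y\prec(U^{-r}g,\dots,U^rg)$ for some $r$.

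\begin{lemma}\label{recurrence}
There are $R$-valued signals $f_0,f_1,\ldots$ which separate points, and positive integers $N_0,N_1,\ldots$, such that $U^af_n-U^bf_n$ is a local function of $f_{n+1}$ whenever $N_n$ divides $a-b$.
\end{lemma}

\begin{pf}
Let $\xi_1,\xi_2,\ldots$ be $\{0,1\}$-valued signals which separate points, and let $f_0=0$. Given $f_n$, apply Lemma \ref{towerlemma} to it with $\beta=\log K$ and $M=1$. Define $d$ and $m$ using the full shift on $K$ symbols. The signal $(d,m,\xi_{n+1})$ takes at most $q$ values; label them by elements of $R$ to obtain $f_{n+1}$. Let $N_n$ be a common multiple of the heights of the short towers.

By (\ref{long}), $\chi_\tau$ is a local function of $f_{n+1}$ for each long type $\tau$. By (\ref{short}), so is $\chi_z-U^{-\ell_z}\chi_z$ for each short type $z$. Summing shifts of the latter, we see that $U^a\chi_z-U^b\chi_z$ is a local function of $f_{n+1}$ whenever $N_n$ divides $a-b$. The lemma follows, since $f_n$ is an $R$-linear combination of the indicator functions $U^{-j}\chi_\tau$ of the levels.
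\end{pf}

Call a chain $s_0,\dots,s_k$ {\em reversible} if it also satisfies $U^{-1}s_{i+1}\prec(s_i,s_{i+1})$ for $0\le i<k$. Write $s\rgo s'$ if there is a reversible chain from $s$ to a shift of $s'$, each of whose terms takes at most $q^8$ values. This relation is transitive.

\begin{lemma}\label{registers}
If $g$ and $y$ are $R$-valued signals, and $y$ is a local function of $g$, then $(g,y)\rgo g$.
\end{lemma}

\begin{pf}
The chain $s,Us'$ is reversible if $s\prec s'$ and $s'\prec s$. The chain (\ref{slow}) is always reversible. So, within the relation $\rgo$, we may recode a quadruple $(g,r_1,r_2,r_3)$ of $R$-valued signals bijectively, and we may shift $g$ relative to the {\em registers} $r_1,r_2,r_3$.

Call an $R$-valued signal $x$ {\em available} if the following holds for all registers, all $i\ne j$ and both signs: the quadruple $(g,r_1,r_2,r_3)$ is related by $\rgo$ to the quadruple in which $r_i$ is replaced by $r_i\pm xr_j$. Every signal $\theta(U^tg)$, with $\theta:R\to R$, is available: shift $g$ to $U^tg$, recode, and shift back. A sum of available signals is available. So is a product $xx'$: if $k$ is the third index, the successive replacements
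\[r_k\leftarrow r_k+x'r_j,\quad r_i\leftarrow r_i+xr_k,\quad r_k\leftarrow r_k-x'r_j,\quad r_i\leftarrow r_i-xr_k\]
add $xx'r_j$ to $r_i$ and change nothing else. The opposite sign is obtained by reversing the sign of $x$ in both places.

Now $y$ is a sum of products of signals $\theta(U^tg)$, so it is available. Therefore
\[(g,y)\rgo(g,y,1,0)\rgo(g,0,1,0)\rgo g.\]
\end{pf}

\begin{pf}[Proof of Theorem \ref{universal}, part 2]
Take $f_n$ and $N_n$ from Lemma \ref{recurrence}, and let $y_0=0$. Suppose that $y_n$ is an $R$-valued local function of $f_n$. Apply Lemma \ref{registers} to $T$ and to $T^{-1}$. We obtain a reversible chain $(s_i)$ for $T$ and a reversible chain $(t_i)$ for $T^{-1}$. Both begin with $(f_n,y_n)$, and they end with shifts $U^af_n$ and $U^bf_n$ respectively.

The first chain can be prolonged by the term $U^{a+1}f_n$, or by the two terms $(U^{a+1}f_n,U^{a+2}f_n)$ and $U^{a+3}f_n$. The second can be prolonged by the term $U^{b-1}f_n$. So we can give both chains the same last index $k\geq1$. After that, keeping their lengths equal, we can increase $a-b$ by $2$ or by $5$ as often as we like. We may thus assume that $N_n$ divides $a-b$. Then
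\[y_{n+1}:=s_k-t_k=U^af_n-U^bf_n\]
is a local function of $f_{n+1}$, and the construction continues.

List the pairs $(s_0,t_0),\dots,(s_k,t_k)$ of stage $0$, then those of stage $1$, and so on. This gives signals $c_0,c_1,\ldots$, whose values we label by elements of the group $G=\Z/q^{16}\Z$. Put $c_j=0$ for $j<0$. The $c_j$ separate points, since the $f_n$ do. We claim that
\begin{equation}\label{twoway}
Uc_j\prec(c_{j-1},c_j,c_{j+1},c_{j+2})\quad\mbox{and}\quad U^{-1}c_j\prec(c_{j-1},c_j,c_{j+1},c_{j+2}).
\end{equation}
Within stage $n$, the definitions give $Us_i\prec(s_i,s_{i+1})$ for $i<k$, and $Ut_i\prec(t_{i-1},t_i)$ for $i>0$. At the left end, $Ut_0=Us_0$. At the right end, $Us_k=Ut_k+Uy_{n+1}$, and $Uy_{n+1}$ is a function of the first two pairs of stage $n+1$. This proves the first relation. The second follows in the same way, exchanging $T$ with $T^{-1}$ and $s$ with $t$.

We now define the CA, which depends only on $K$. Cell $j$ holds two maps $\phi_j^+,\phi_j^-:G^4\to G$ and two elements $a_j,b_j\in G$. Put $[F_\pm(a)]_j=\phi^\pm_j(a_{j-1},a_j,a_{j+1},a_{j+2})$, and
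\[\Psi(\phi,a,b)=\big(\phi,\ a',\ a-F_-(a')\big),\qquad\mbox{where } a'=b+F_+(a).\]
From the image we can recover first $a$ and then $b$, and any image can be prescribed, so $\Psi$ is a reversible CA. Write $c(x)=(c_j(x))_{j\in\Z}$. By (\ref{twoway}), we can choose $\phi$ so that $F_\pm(c(x))=c(T^{\pm1}x)$ for all $x$. Then $\Psi(\phi,c(x),0)=(\phi,c(Tx),0)$, so $x\mapsto(\phi,c(x),0)$ is an embedding.
\end{pf}

\section{Examples}\label{examples}

\subsection{Adic systems}

Let $\mathcal B$ be a properly ordered Bratteli diagram with vertex sets $\mathcal V_n$. Let $\ell_n$ be the least number of paths joining a vertex of $\mathcal V_n$ to the root. A signal which depends only on the first $n$ edges of a path reads, along any orbit, a concatenation of $|\mathcal V_n|$ fixed words of length at least $\ell_n$. So the adic system has entropy at most $\liminf_n(\log|\mathcal V_n|)/\ell_n$. Theorem \ref{universal}, with $h=0$, gives the following.

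\begin{corollary}
There is one reversible CA which embeds every adic system with $\liminf_n(\log|\mathcal V_n|)/\ell_n=0$. For each $\varepsilon>0$, there is also a one-sided CA of entropy less than $\varepsilon$ which embeds all of them.
\end{corollary}

These systems include all odometers and all the systems of \cite{py}. Since every minimal Cantor system is strongly orbit equivalent to one of zero entropy \cite{bh}, the same CA contain a member of every strong orbit equivalence class. On the other hand, there are adic systems of infinite entropy, such as the strictly ergodic Cantor models of an ergodic transformation of infinite entropy, and by (\ref{finite}) no CA embeds them.

\subsection{Systems which need extra entropy}

The following proof combines a block construction in the style of Grillenberger \cite{gri} with a diagonal argument. Serafin \cite{ser} proved a related non-universality theorem for zero entropy systems.

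\begin{pf}[Proof of Theorem \ref{universal}, part 3]
Up to relabelling, there are countably many CA. Let $a_1,a_2,\ldots$ list the functions $k\mapsto p_k(s)$, where $s$ runs over the window signals of all CA of entropy at most $h$. Then $\lim_k\frac1k\log a_j(k)\le h$ for each $j$.

We construct sets $W_j$ of words of a common length $k_j$, with $|W_j|>e^{hk_j}$. Let $W_0$ be an alphabet with more than $e^h$ letters. Given $W_{j-1}$, let $u$ be a concatenation of all its words. The words $uv_1\ldots v_n$, with $v_i\in W_{j-1}$, have length $k=|u|+nk_{j-1}$. Their number grows exponentially in $k$, at a rate greater than $h$. The quantity $N(k)=1+\max(a_j(k),\lfloor e^{hk}\rfloor)$ grows at rate exactly $h$. So for some large $n$ we can take $W_j$ to consist of $N(k)$ of these words, with $N(k)\le e^{(h+1/j)k}$. Put $k_j=k$.

Let $Y$ be the subshift of all sequences whose finite subwords occur in words of $\bigcup_jW_j$. Each word of $W_{j+1}$ is a concatenation of words of $W_j$, and contains all of them. Hence $Y$ is minimal, every word of every $W_j$ occurs in $Y$, and
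\[h\le\limsup_j\frac{\log|W_j|}{k_j}\le h(Y)\le\inf_j\frac{\log|W_j|}{k_j}\le h.\]

Suppose that a CA of entropy at most $h$ embeds $Y$, by a map $\iota$. By uniform continuity of $\iota^{-1}$, the symbol $y_0$ is a function of $\iota(y)_{[-n,n]}$ for some $n$. So for some $j$ and all $k$, the subshift $Y$ has at most $a_j(k)$ words of length $k$. This fails for $k=k_j$.

Finally, $Y$ is infinite, because a finite system embeds in a CA of radius $0$, which has entropy $0$. Thus $Y$ is a minimal Cantor system, and so it is conjugate to an adic system.
\end{pf}

\subsection{Symbolic extensions}

Boyle, Fiebig and Fiebig \cite[\S3]{bff} constructed an invertible zero-dimensional system of finite entropy which is not a factor of any subshift. If a reversible CA is a factor of a subshift, then so is each of its invertible subsystems, by taking preimages. Part 2 of Theorem \ref{universal} therefore implies:

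\begin{corollary}
There is a reversible one-dimensional CA which is not a factor of any subshift.
\end{corollary}

{\bf Remark}: We leave two refinements open. Our reversible CA carries information in both directions, and we do not show that its entropy can be made close to $h$. Can the CA in part 2 of Theorem \ref{universal} be chosen with entropy less than $\alpha$? Also, for an integer $K\ge2$, is there a CA of entropy exactly $\log K$ which embeds every zero-dimensional system of entropy less than $\log K$?

{\footnotesize
\begin{thebibliography}{CPY07}

\bibitem[BC92]{bc} M.~Ben-Or and R.~Cleve. Computing algebraic formulas using a constant number of registers. {\em SIAM J. Comput.}, 21:54--58, 1992.

\bibitem[Ben73]{ben} C.~H. Bennett. Logical reversibility of computation. {\em IBM J. Res. Develop.}, 17:525--532, 1973.

\bibitem[BFF02]{bff} M.~Boyle, D.~Fiebig, and U.~Fiebig. Residual entropy, conditional entropy and subshift covers. {\em Forum Math.}, 14:713--757, 2002.

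\bibitem[BH94]{bh} M.~Boyle and D.~Handelman. Entropy versus orbit equivalence for minimal homeomorphisms. {\em Pacific J. Math.}, 164:1--13, 1994.

\bibitem[CPY07]{cpy} E.~M. Coven, M.~Pivato, and R.~Yassawi. Prevalence of odometers in cellular automata. {\em Proc. Amer. Math. Soc.}, 135:815--821, 2007.

\bibitem[CY09]{cy} E.~M. Coven and R.~Yassawi. Embedding odometers in cellular automata. arXiv:0908.0477, 2009.

\bibitem[DFP12]{dfp} A.~Dennunzio, E.~Formenti, and J.~Provillard. Non-uniform cellular automata: classes, dynamics, and decidability. {\em Inform. and Comput.}, 215:32--46, 2012.

\bibitem[DK16]{dk} T.~Downarowicz and O.~Karpel. Dynamics in dimension zero. A survey. arXiv:1610.02727, 2016.

\bibitem[DM08]{dm} T.~Downarowicz and A.~Maass. Finite-rank Bratteli-Vershik diagrams are expansive. {\em Ergodic Theory Dynam. Systems}, 28:739--747, 2008.

\bibitem[FK80]{fk} M.~J. Foster and H.~T. Kung. The design of special-purpose VLSI chips. {\em Computer}, 13(1):26--40, 1980.

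\bibitem[FW65]{fw} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. {\em Proc. Amer. Math. Soc.}, 16:109--114, 1965.

\bibitem[Gri73]{gri} C.~Grillenberger. Constructions of strictly ergodic systems I. Given entropy. {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 25:323--334, 1973.

\bibitem[HPS92]{hps} R.~H. Herman, I.~F. Putnam, and C.~F. Skau. Ordered Bratteli diagrams, dimension groups and topological dynamics. {\em Internat. J. Math.}, 3:827--864, 1992.

\bibitem[Kri82]{k} W.~Krieger. On the subsystems of topological Markov chains. {\em Ergodic Theory Dynam. Systems}, 2:195--202, 1982.

\bibitem[PY07]{py} M.~Pivato and R.~Yassawi. Embedding Bratteli-Vershik systems in cellular automata. arXiv:0710.3608, 2007.

\bibitem[Sal18]{salo} V.~Salo. Universal groups of cellular automata. arXiv:1808.08697, 2018.

\bibitem[Ser13]{ser} J.~Serafin. Non-existence of a universal zero-entropy system. {\em Israel J. Math.}, 194:349--358, 2013.

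\end{thebibliography}
}

\end{document}
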